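\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{stmt}[thm]{Statement}
\newtheorem*{hyp}{Hypothesis (GK)}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\area}{area}

\begin{document}

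\title[Involutions of Shimura curves and $L$-functions]
{Involutions of Shimura curves and $L$-functions of central
vanishing order at least 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify and extend Qiu's criterion for a triple product
$L$-function to vanish to order at least 3. We also show that the
curve behind Qiu's main theorem is not hyperelliptic, so that neither
the original argument nor ours proves that theorem. Assuming the
generalized Gross--Kudla formula, we obtain examples over $\BQ$ instead.
\end{abstract}

\maketitle

\section{Introduction}

To prove that the central derivative of an $L$-function is exactly
zero, one can express it as the height of a cycle and show that the
cycle is trivial. Gross and Zagier \cite{GZ} found in this way an
elliptic curve of analytic rank 3. Recently, Qiu stated the following
analog for triple products.

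\begin{stmt}[{\cite[Theorem 1.1]{Qiu}}]\label{stmt}
Let $F=\BQ(\zeta_{32}+\zeta_{32}^{-1})$, with $\fp$ its prime over $2$.
For three distinct isogeny classes $A_1,A_2,A_3$ of simple modular
abelian fourfolds of $\GL_2$-type over $F$ with conductor $\fp$,
$$\ord_{s=2}L\big(s,h^1(A_1)\otimes h^1(A_2)\otimes h^1(A_3)\big)
\geq 3\cdot 4^3.$$
\end{stmt}

The argument in \cite{Qiu} has two main external inputs. One is the
generalized Gross--Kudla height formula, quoted from an unpublished
manuscript of Yuan, S.~Zhang and W.~Zhang \cite{YZZ0}. We carry it as a
hypothesis, called (GK) and stated in Section~\ref{sec:shimura}. The
other is the assertion of Demb\'el\'e \cite[Theorem 5.9]{Dem} that a
certain Shimura curve $C$ of genus 16 over $F$ is hyperelliptic.

Our aim was a simpler proof of Statement~\ref{stmt}, and we do give a
shorter deduction of it from these two inputs. However, the second
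input is false.

\begin{thm}\label{thm:gon}
Every nonconstant morphism $C_\BC\to\BP^1_\BC$ has degree at least $3$.
In particular, $C$ is not hyperelliptic.
\end{thm}

This theorem is unconditional. \emph{Consequently, we do not prove
Statement~\ref{stmt}, and the argument of \cite{Qiu} does not prove it
either.} We do not disprove it, and as far as we know it is open.

What survives is the general criterion \cite[Theorem 5.6]{Qiu}. For
geometrically connected curves, we reprove it in a stronger form
(Theorem~\ref{thm:crit}). The hyperelliptic involution may be replaced
by any automorphism that acts on the three eigenforms by signs with
product $-1$. This form applies to curves found by Bars and Gonz\'alez
\cite{BG1,BG2}. Here is one of the resulting examples.

\begin{thm}\label{thm:ell}
For $M=43,129,215$, let $E_M/\BQ$ be an elliptic curve attached to the
unique newform of weight $2$ on $\Gamma_0(M)$ fixed by all
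Atkin--Lehner involutions. If \textup{(GK)} holds for these three forms
on $X_0^*(645)$, then
$$\ord_{s=2}L\big(s,h^1(E_{43})\otimes h^1(E_{129})\otimes
h^1(E_{215})\big)\geq 3.$$
\end{thm}

The strategy of combining an exceptional involution, (GK) and the root
number is Qiu's. The simplification lies in the vanishing of the cycle.
In \cite{Qiu}, this step uses Deninger--Murre projectors, a vanishing
theorem for Chow groups in the tower of Shimura curves \cite{QZ2}, and
the theorem of Gross and Schoen on hyperelliptic curves \cite{GS}. We
replace all three by the expansion of one product of three divisors.
Two direct local computations replace the theorems of Prasad and
Gross--Prasad on trilinear forms.

Killing a diagonal cycle with an automorphism is a known idea; see
\cite{QZ1}, and \cite[Remark 5.8]{Qiu} for Atkin--Lehner involutions.
The point here is that, for distinct eigenforms, the automorphism need
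not fix the base divisor. The method for Theorem~\ref{thm:gon} is also
known. It is that of Abramovich \cite{Abr}, who credits the idea to
Elkies; see also \cite{Voi,Qiufin}. We know of no earlier mention of
its conflict with \cite{Dem}.

\subsection*{Structure of the paper}
Section~\ref{sec:diag} proves the vanishing of the cycle on an arbitrary
curve. Section~\ref{sec:shimura} fixes notation for Shimura curves, and
Section~\ref{sec:L} proves the criterion. Section~\ref{sec:mod} gives the
examples over $\BQ$. Section~\ref{sec:Dem} returns to
Statement~\ref{stmt} and proves Theorem~\ref{thm:gon}, by an argument
that uses none of the preceding results.

\section{Diagonals and automorphisms}\label{sec:diag}

Chow groups have coefficients in $\BC$. Let $X$ be a smooth connected
projective curve over $\BC$ with Jacobian $J$, and fix
$\xi\in\Ch^1(X)$ of degree 1. A correspondence $T\in\Ch^1(X^2)$ acts on
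divisor classes by
$$T_*a=p_{2,*}(p_1^*a\cdot T),\qquad T^*a=p_{1,*}(p_2^*a\cdot T).$$
We use the following classical fact \cite[Section 11.5]{BL}. The action
$T_*$ on classes of degree 0 defines a surjection
$\Ch^1(X^2)\to\End(J)_\BC$, whose kernel consists of the classes
$a\times X+X\times b$. It respects composition, and carries the
transpose $T\mapsto T^t$ to the Rosati involution $e\mapsto e^\dag$.

Call $T$ \emph{normalized} if $T_*\xi=T^*\xi=0$. Each
$e\in\End(J)_\BC$ has a unique normalized lift, given in terms of any
lift $T$ by
\begin{equation}\label{eq:lift}
[e]=T-(T^*\xi)\times X-X\times(T_*\xi).
\end{equation}
Transposes and composites of normalized correspondences are normalized.
Hence
\begin{equation}\label{eq:comp}
[e']\circ[e]^t=[e'e^\dag].
\end{equation}

Let $\Delta\subset X^3$ be the small diagonal. For
$e_1,e_2,e_3\in\End(J)_\BC$, put
$$\Delta(e_1,e_2,e_3)=\big([e_1]\otimes[e_2]\otimes[e_3]\big)_*\Delta
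\in\Ch^2(X^3).$$
Explicitly, let $p:X\times X^3\to X^3$ be the projection, and let $D_i$
be the pullback of $[e_i]$ by $(x,x_1,x_2,x_3)\mapsto(x,x_i)$. Then
$$\Delta(e_1,e_2,e_3)=p_*(D_1D_2D_3).$$

\begin{prop}\label{prop:sign}
Assume that $e_je_i^\dag=0$ for $i\neq j$. Let $u$ be an automorphism of
$X$ such that $e_iu_*=\ep_ie_i$, where $\ep_i=\pm1$ and
$\ep_1\ep_2\ep_3=-1$. Then $\Delta(e_1,e_2,e_3)=0$.
\end{prop}

\begin{proof}
The correspondence $T_i=(u\times\id)^*[e_i]$ lifts $e_iu_*=\ep_ie_i$,
and $T_i^*\xi=u^*[e_i]^*\xi=0$. So \eqref{eq:lift} gives
$T_i=\ep_i[e_i]+X\times b_i$ with $b_i=T_{i,*}\xi$. Let $\beta_i$ be the
pullback of $b_i$ from the $i$-th factor of $X^3$. Pulling back by the
automorphism $u\times\id$ of $X\times X^3$ does not change the image
under $p_*$. Thus
$$p_*(D_1D_2D_3)=p_*\prod_{i=1}^3(\ep_iD_i+p^*\beta_i).$$
Expand the product. By the projection formula, each term involving some
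$\beta_k$ has one of the factors $p_*1$, $p_*D_i$, or $p_*(D_iD_j)$ with
$i\neq j$. The first is zero for dimension reasons. The second is
$\deg([e_i]^*\xi)\,[X^3]=0$. The third is the pullback to $X^3$ of
$[e_j]\circ[e_i]^t$, which is zero by \eqref{eq:comp}. Therefore
$p_*(D_1D_2D_3)=-p_*(D_1D_2D_3)$.
\end{proof}

\section{Shimura curves}\label{sec:shimura}

We refer to \cite[Chapter 3]{YZZ} for background. Let $F$ be any totally
real field, and $B/F$ a quaternion algebra with exactly one split real
place $\tau$. Write $S_B$ for its set of ramified finite places, and
$G=PB^\times$. Fix a finite set $S$ of finite places disjoint from $S_B$.
Define $U=\prod_vU_v\subset G(\BA_{\mathrm f})$ as follows:
\begin{itemize}
\item $U_v=G(F_v)$ for $v\in S_B$;
\item $U_v$ is the normalizer of an Iwahori subgroup for $v\in S$;
\item $U_v=\PGL_2(\cO_{F_v})$ for all other finite $v$.
\end{itemize}
Let $X/F$ be the compactified Shimura curve of level $U$. We assume that
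it is geometrically connected, as is the case when $F$ has narrow class
number 1. Let $\xi$ be its Hodge class (the orbifold canonical class
plus the cusps), scaled to have degree 1.

Let $\sigma$ be an automorphic representation of $G$ whose
Jacquet--Langlands transfer is cuspidal and holomorphic of parallel
weight 2. We say that $\sigma$ \emph{occurs in $X$} if $\sigma^U\neq0$.
Then $\sigma_v$ is trivial for $v\in S_B$, and unramified for finite
$v\notin S\cup S_B$. For $v\in S$, it is either unramified or the twist
of the Steinberg representation by the nontrivial unramified quadratic
character $\eta_v$. In every case $\dim\sigma_v^{U_v}=1$. So $\sigma$
determines a holomorphic differential $\omega_\sigma$ on $X_\BC$ up to
scalar, and these differentials form a basis.

The Hecke operators away from $S\cup S_B$ generate a commutative
semisimple subalgebra of $\End(J)_\BC$, fixed pointwise by $\dag$. By
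strong multiplicity one, its primitive idempotents $e_\sigma$ are indexed
by the $\sigma$ occurring in $X$. Thus
\begin{equation}\label{eq:orth}
e_{\sigma'}e_\sigma^\dag=0\quad\text{if }\sigma\not\simeq\sigma'.
\end{equation}
The Hecke eigenvalues are real, so the image of $e_\sigma^*$ on
$H^1(X(\BC),\BC)$ is spanned by $\omega_\sigma$ and
$\overline{\omega}_\sigma$.

For $\sigma_1,\sigma_2,\sigma_3$ occurring in $X$, write
$$\Pi=\sigma_1\otimes\sigma_2\otimes\sigma_3,\qquad
\Delta_\Pi=\Delta(e_{\sigma_1},e_{\sigma_2},e_{\sigma_3}).$$
The modified diagonal of Gross and Schoen differs from $\Delta$ by terms
having $\xi$ as a factor, and $[e_{\sigma_i}]_*\xi=0$. So $\Delta_\Pi$ is
the $\Pi$-component of the modified diagonal. It is defined over $F$ and
has a height $\langle\Delta_\Pi,\Delta_\Pi\rangle$ \cite{GS}. Its
vanishing can be tested over $\BC$, since extension of the base field is
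injective on Chow groups with these coefficients.

For $v\in S$, let $\Phi_{i,v}$ be the matrix coefficient of a
$U_v$-fixed unit vector of $\sigma_{i,v}$. Give $U_v$ volume 1, and put
$$I_v=\int_{G(F_v)}\Phi_{1,v}(g)\Phi_{2,v}(g)\Phi_{3,v}(g)\,dg.$$
In this setting, the generalized Gross--Kudla formula \cite{GK,YZZ0}
takes the following shape.

\begin{hyp}
There is a constant $c_\Pi\neq0$ such that
$$\langle\Delta_\Pi,\Delta_\Pi\rangle
=c_\Pi\,L'(1/2,\Pi)\prod_{v\in S}I_v.$$
\end{hyp}

\begin{rmk}
In \cite{Qiu}, the formula is phrased using the image of $\Delta_\Pi$ in
a product of abelian varieties, and \cite{YZZ0} is listed as in progress.
We have not verified which cases that manuscript covers. In particular,
we do not claim that it covers those of Section~\ref{sec:mod}.
\end{rmk}

\section{A criterion for central vanishing order at least 3}\label{sec:L}

The function $L(s,\Pi)$ is holomorphic at $s=1/2$ and has a functional
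equation under $s\mapsto1-s$ \cite{Gar,PSR}. Its local factors are those
of the tensor product of the Langlands parameters
\cite[Section 4.4]{Ram}. The following computation of the sign is
standard; compare \cite{GK}.

\begin{lem}\label{lem:root}
We have $\ep(1/2,\Pi)=-1$.
\end{lem}

\begin{proof}
We use the formulas of \cite{Tate}. The local parameters of $\Pi$ have
trivial determinant, so we may choose the additive characters freely.

At a real place, let $V_k$ be induced from the character $(z/|z|)^k$ of
$\BC^\times$. Its root number is $i^{k+1}$. The parameter of $\Pi$ is
$V_1^{\otimes3}=V_3\oplus V_1^{\oplus3}$, with root number $-1$.

At a finite place $v$, let $\Sp_n$ be the self-dual special
representation of dimension $n$. For $W$ unramified and self-dual, and an
unramified additive character, $W\otimes\Sp_n$ has root number
$\det(-\mathrm{Frob}\mid W)^{n-1}$. The parameter of $\sigma_{i,v}$ is
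either unramified of determinant 1, or is $\chi\otimes\Sp_2$, with
$\chi=1$ for $v\in S_B$ and $\chi=\eta_v$ for $v\in S$. If zero or two of
the three parameters are special, only odd $n$ appear in their tensor
product, and the sign is $+1$. If one is special, the product is
$W\otimes\Sp_2$ with $\dim W=4$ and $\det W=1$, and the sign is again
$+1$. If all are special, the product is
$\chi\otimes(\Sp_4\oplus\Sp_2^{\oplus2})$, with sign
$-\chi(\mathrm{Frob})$.

So the local sign is $-1$ exactly at $\tau$ and at the places where $B$
ramifies. The latter are even in number.
\end{proof}

The next lemma is not needed when $S$ is empty, as it is for the curve
$C$. The case of three ramified representations is due to Gross and
Prasad \cite{GP}; for forms of different square-free levels, compare
\cite{BSP}.

\begin{lem}\label{lem:test}
Let $v\in S$. If some $\sigma_{i,v}$ is ramified, then $I_v>0$.
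\end{lem}

\begin{proof}
Let $q$ be the size of the residue field. Then $G(F_v)/U_v$ is the set of
unoriented edges of the $(q+1)$-regular tree. For $n\geq1$, the group
$U_v$ is transitive on the $2q^n$ edges at distance $n$ from the base
edge. So $\Phi_{i,v}$ is a function $\Phi_i(n)$ of this distance, with
$\Phi_i(0)=1$.

If $\sigma_{i,v}$ is unramified, let $a_i$ be its eigenvalue for the
adjacency operator $\mathsf A_0$ on vertices. We have $|a_i|<q+1$,
because $\sigma_{i,v}$ is unitary and infinite-dimensional. If
$\sigma_{i,v}$ is ramified, put $a_i=-(q+1)$. In both cases, the adjacency
operator $\mathsf A_1$ on edges acts on $\sigma_{i,v}^{U_v}$ by
$a_i+q-1$. Indeed, if $\partial$ denotes summation over the two ends of
an edge, then
$$\partial^*\partial=\mathsf A_0+q+1,\qquad
\partial\partial^*=\mathsf A_1+2.$$
In the first case the $U_v$-fixed vector is $\partial$ of a spherical
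vector, and in the second it is killed by $\partial^*$.

The eigenvalue equation reads
\begin{gather*}
2q\,\Phi_i(1)=a_i+q-1,\\
q\,\Phi_i(n+1)-a_i\Phi_i(n)+\Phi_i(n-1)=0\qquad(n\geq1).
\end{gather*}
Equivalently,
$$1+2\sum_{n\geq1}\Phi_i(n)t^n=\frac{(1+t)(q-t)}{q-a_it+t^2}.$$
In the ramified case this gives $\Phi_i(n)=(-q)^{-n}$. In the unramified
case the denominator has no zero with $|t|\leq1$. So $\Phi_i$ always
decays exponentially. Taking real parts at $t=e^{\sqrt{-1}\,\theta}$, we
get
$$K_i(\theta):=\sum_{n\in\BZ}\Phi_i(|n|)t^n
=\frac{(q-1)(q+1-a_i)(1+\cos\theta)}{|q-a_it+t^2|^2},$$
which is positive for $t\neq-1$. We may assume that $\sigma_{3,v}$ is
ramified. Then Parseval's identity gives
\[
I_v=\sum_{n\in\BZ}(-1)^n\Phi_1(|n|)\Phi_2(|n|)
=\frac1{2\pi}\int_0^{2\pi}K_1(\theta)K_2(\theta+\pi)\,d\theta>0.
\qedhere
\]
\end{proof}

\begin{thm}\label{thm:crit}
Let $\sigma_1,\sigma_2,\sigma_3$ be pairwise non-isomorphic
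representations occurring in $X$. Assume that
\begin{itemize}
\item at each $v\in S$, some $\sigma_{i,v}$ is ramified, and
\item some automorphism $u$ of $X_\BC$ satisfies
$u^*\omega_{\sigma_i}=\ep_i\omega_{\sigma_i}$, where $\ep_i=\pm1$ and
$\ep_1\ep_2\ep_3=-1$.
\end{itemize}
Then $\Delta_\Pi=0$. If \textup{(GK)} holds for $\Pi$, then
$$\ord_{s=1/2}L(s,\Pi)\geq3.$$
The second assumption holds whenever $X_\BC$ is hyperelliptic.
\end{thm}

\begin{proof}
The map $u^*$ also multiplies $\overline\omega_{\sigma_i}$ by $\ep_i$. So
$u^*e_{\sigma_i}^*=\ep_ie_{\sigma_i}^*$ on $H^1(X(\BC),\BC)$, on which
$\End(J)_\BC$ acts faithfully. Thus $e_{\sigma_i}u_*=\ep_ie_{\sigma_i}$.
By \eqref{eq:orth} and Proposition~\ref{prop:sign}, $\Delta_\Pi=0$.

Now (GK) and Lemma~\ref{lem:test} give $L'(1/2,\Pi)=0$. The order of
vanishing is odd by Lemma~\ref{lem:root}, hence at least 3. Finally, a
hyperelliptic involution acts by $-1$ on all holomorphic differentials.
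\end{proof}

\section{Modular curves with exceptional involutions}\label{sec:mod}

Take $F=\BQ$ and $B=\mathrm M_2(\BQ)$, and let $S$ be the set of prime
factors of a square-free integer $N$. Then $X$ is $X_0^*(N)$, the
quotient of $X_0(N)$ by all Atkin--Lehner involutions. The
representations occurring in it correspond to the weight 2 newforms $f$
of level $M\mid N$ fixed by the Atkin--Lehner involutions of level $M$.
The differential attached to $f$ is
$$\omega_f=\sum_{m\mid N/M}m\,f(mz)\,dz.$$
The first assumption of Theorem~\ref{thm:crit} says that $N$ is the least
common multiple of the three levels.

We quote two results of Bars and Gonz\'alez.
\begin{enumerate}
\item \cite[Theorem 2 and Section 4]{BG2} The curve $X_0^*(645)$ has
genus 5. Its newforms are rational forms $f_{43},f_{129},f_{215}$ of the
indicated levels, and a conjugate pair $g,g'$ of level 645. It has an
involution acting by $-1$ on the differentials of the first three, and by
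$+1$ on $\omega_g$ and $\omega_{g'}$.
\item \cite[Section 4]{BG1} The curve $X_0^*(366)$ has genus 4. Its
newforms are rational forms $f_{61},f_{122}$, and a conjugate pair $h,h'$
of level 183. It has an involution acting by $-1$ on the differentials of
the first two, and by $+1$ on $\omega_h$ and $\omega_{h'}$.
\end{enumerate}

\begin{thm}\label{thm:five}
Let $\Pi$ correspond to one of the triples
$$(f_{43},f_{129},f_{215}),\quad(g,g',f_{43}),\quad(g,g',f_{129}),\quad
(g,g',f_{215})$$
on $X_0^*(645)$, or to $(h,h',f_{122})$ on $X_0^*(366)$. Then
$\Delta_\Pi=0$. If \textup{(GK)} holds for $\Pi$, then
$\ord_{s=1/2}L(s,\Pi)\geq3$.
\end{thm}

\begin{proof}
In each triple the forms are distinct, the levels have least common
multiple $N$, and the signs have product $-1$. So Theorem~\ref{thm:crit}
applies.
\end{proof}

Theorem~\ref{thm:ell} is the case of the first triple, after the shift
$s\mapsto s-3/2$.

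\section{The Shimura curve of Demb\'el\'e}\label{sec:Dem}

Now let $F=\BQ(\zeta_{32}+\zeta_{32}^{-1})$. It has degree 8,
discriminant $d_F=2^{31}$ and narrow class number 1, and $\fp$ has norm 2.
Take $S_B=\{\fp\}$ and $S=\emptyset$. The resulting curve is
Demb\'el\'e's curve $C$. Let $\Gamma^1\subset\mathrm{PSL}_2(\BR)$ be the
image of the group of norm 1 elements of a maximal order of $B$, and let
$\BH$ be the upper half-plane. Then $C(\BC)$ is the quotient of the
compact curve $\Gamma^1\backslash\BH$ by its Atkin--Lehner involution. So
$$C(\BC)=\Gamma\backslash\BH,\qquad[\Gamma:\Gamma^1]=2.$$

We first record how Statement~\ref{stmt} would follow. By
\cite[5.3]{Dem}, the fourfolds in it correspond to four Galois orbits of
size 4, which make up the 16 representations occurring in $C$. Hence its
$L$-function is a product of $4^3$ factors
$L(s-3/2,\sigma_1\otimes\sigma_2\otimes\sigma_3)$, with the $\sigma_i$ in
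distinct orbits. If $C$ were hyperelliptic, Theorem~\ref{thm:crit} and
(GK) would give each factor a zero of order at least 3 at $s=2$.

To show that $C$ is not hyperelliptic, let $\mu$ be the hyperbolic area
measure on $\Gamma\backslash\BH$, and $\lambda_1$ the least positive
eigenvalue of the Laplacian. The following inequality is due to Yang and
Yau \cite{YY}; see also \cite{LY}. We recall the proof to show that
elliptic points cause no difficulty.

\begin{lem}\label{lem:YY}
If $\varphi:\Gamma\backslash\BH\to\BP^1(\BC)$ is holomorphic of degree
$d\geq1$, then
$$\lambda_1\cdot\area(\Gamma\backslash\BH)\leq8\pi d.$$
\end{lem}

\begin{proof}
Identify $\BP^1(\BC)$ with the unit sphere in $\BR^3$, and write
$\varphi=(\varphi_1,\varphi_2,\varphi_3)$. By Hersch's lemma \cite{Her},
a finite measure on the sphere without atoms can be moved by a M\"obius
transformation to have center of mass 0. Applying this to $\varphi_*\mu$,
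we may assume that $\int\varphi_k\,d\mu=0$ for all $k$. Each $\varphi_k$
is a smooth $\Gamma$-invariant function on $\BH$, so
$$\lambda_1\int\varphi_k^2\,d\mu\leq\int|\nabla\varphi_k|^2\,d\mu.$$
Sum over $k$. On the left, $\sum_k\varphi_k^2=1$. On the right,
$\sum_k|\nabla\varphi_k|^2\,d\mu$ is twice the pullback of the area form
of the sphere, since $\varphi$ is holomorphic. Its integral is $8\pi d$.
\end{proof}

The next bound is also well known; see for instance \cite[Section 1]{Voi}.

\begin{lem}\label{lem:gap}
We have $\lambda_1\geq3/16$.
\end{lem}

\begin{proof}
Functions on $\Gamma\backslash\BH$ are $U$-invariant automorphic
functions on $G$. One-dimensional representations contribute only
constants. So a positive eigenvalue $1/4-s^2$ comes from an
infinite-dimensional automorphic representation, whose component at
$\tau$ is a principal or complementary series with parameter $s$. By
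\cite{JL}, this component also belongs to a cuspidal representation of
$\GL_2$ over $F$. The bound of Gelbart and Jacquet \cite{GJ} then gives
$|\mathrm{Re}\,s|\leq1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gon}]
Shimizu's formula \cite{Shi} states that
$$\area(\Gamma^1\backslash\BH)
=\frac{8\pi\,d_F^{3/2}\,\zeta_F(2)}{(4\pi^2)^{[F:\BQ]}}
\prod_{v\in S_B}(\mathrm Nv-1).$$
Dividing by $[\Gamma:\Gamma^1]=2$, we find
$$\area(\Gamma\backslash\BH)
=4\pi\cdot\frac{2^{30}\sqrt2}{\pi^{16}}\cdot\zeta_F(2).$$
We have $2^{30}\sqrt2>1.518\cdot10^9$ and $\pi^{16}<9.01\cdot10^7$, so
the middle factor exceeds $16.8$. The Euler factor at $\fp$ gives
$\zeta_F(2)>4/3$. Hence $\area(\Gamma\backslash\BH)>89.6\,\pi$. By
Lemmas~\ref{lem:YY} and~\ref{lem:gap}, the degree $d$ of any nonconstant
morphism $C_\BC\to\BP^1_\BC$ satisfies
\[
d>\frac3{16}\cdot\frac{89.6\,\pi}{8\pi}=2.1.\qedhere
\]
\end{proof}

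\begin{rmk}
(1) There is a second proof that avoids Shimizu's formula. According to
\cite{Dem}, the curve $\Gamma^1\backslash\BH$ has genus 40. By
Gauss--Bonnet its area is at least $156\pi$, so
$\area(\Gamma\backslash\BH)\geq78\pi$. Blomer and Brumley \cite{BB}
improve the bound in the proof of Lemma~\ref{lem:gap} to
$|\mathrm{Re}\,s|\leq7/64$, so $\lambda_1\geq975/4096$.
Lemma~\ref{lem:YY} then gives $d>2.3$.

(2) In \cite{Dem}, hyperellipticity is derived from a count of
Weierstrass points. We have not located the faulty step in that count.
Theorem~\ref{thm:gon} also invalidates the proof of
\cite[Theorem 8.2]{Qiu}, the version of Statement~\ref{stmt} for
individual triples of newforms.
\end{rmk}

\end{document}
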